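\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\cM{\mathcal M_\xi}
\def\cU{\mathcal U}
\def\cO{\mathcal O}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cA{\mathcal A}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\cR{\mathcal R}
\def\fM{\mathfrak M}
\def\fn{\mathfrak n}
\def\PP{\mathbb P}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Chern character of the Poincar\'e bundle]{Sheaves with the Chern
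character of the Poincar\'e bundle on a Calabi-Yau hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a smooth connected complex projective curve $X$ of genus $g\ge2$, an
integer $n\ge2$, and a line bundle $\xi$ on $X$ whose degree $d$ is prime to
$n$. Write $\cM$ for the moduli space of stable bundles of rank $n$ and
determinant $\xi$. Let $\cU$ be a Poincar\'e bundle on $X\times\cM$, and
$\cU_x$ its restriction to $x\times\cM$. The bundles $\cU_x$ form a connected
component, isomorphic to $X$, of a moduli space of stable bundles on $\cM$
(see \cite{NR} and \cite{LN}). The component of $\cU$ itself is the Jacobian
of $X$ (see \cite{BBN}).

Biswas and Brambila-Paz \cite{BB1} restricted these bundles to a smooth
anti-canonical divisor $D\subset\cM$, which is a Calabi-Yau variety. For
$n,g\ge3$ they showed that the restrictions are stable, that the component of
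$\cU_x|_D$ is $X$ when $X$ is general, and that the component of
$\cU|_{X\times D}$ is $\Pic^0(X)$. A specialization argument for arbitrary $X$
is indicated in \cite[Remark 2.8]{BB1}. In \cite{BB2} the range was enlarged
to all $(n,g)$ other than $(2,2)$, $(2,3)$ and $(3,2)$.

Each of these results describes one component of a moduli space. Here we
determine the whole moduli space. Theorem \ref{first} gives the following.

\medskip
{\it Let $(n,g)\ne(2,2)$. For every curve $X$ and every smooth anti-canonical
divisor $D$, the bundles $\cU_x|_D$ are stable, and they are the only
semistable sheaves on $D$ with their Chern character. The entire moduli scheme
of these sheaves is isomorphic to $X$.}
\medskip

This is false for $(n,g)=(2,2)$ (Remark \ref{K3}), so the range is optimal.
Theorem \ref{second} gives the corresponding statement on $X\times D$.

\medskip
{\it Let $(n,g)\ne(2,2)$. For every polarization of $X\times D$, the entire
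moduli scheme of semistable sheaves with the Chern character of
$\cU|_{X\times D}$ is isomorphic to $\Pic^0(X)$.}
\medskip

Both theorems are also proved with $D$ replaced by any smooth complete
intersection in $\cM$, of any multidegree, whose codimension is at most
$(n-1)(g-1)-2$. We do not know whether this bound on the codimension is
optimal.

Deformation theory cannot rule out further components, so a point of $X$ has
to be extracted from an arbitrary stable sheaf on $D$. On $\cM$ one can test
bundles on Hecke curves, as in \cite{BG}, but $D$ is not uniruled. We
therefore perform the Hecke transformation of \cite{NR} at many points at
once, and cut the resulting products of projective spaces with $D$. A
Grauert-M\"ulich argument shows that the sheaf is projectively trivial on
these slices. Its Atiyah class then detects the required point. This is done
in Section 3. For $(n,g)=(2,3)$ and $(3,2)$, surfaces in the slices can no
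longer be kept away from the unstable bundles. These two cases are settled in
Section 4, with the help of the inequality of \cite{BMT} and \cite{BMSZ}.

\section{Semistable sheaves over a complete intersection in the moduli space}

Put $\kappa=(n-1)(g-1)$. Let $Z\subset\cM$ be a smooth subvariety of
codimension $c\ge1$ which is the scheme-theoretic intersection of $c$
divisors. We assume one of the following:
\begin{itemize}
\item[(A)] $c\le\kappa-2$;
\item[(B)] $\kappa=2$, and $Z$ is an anti-canonical divisor.
\end{itemize}
If $(n,g)\ne(2,2)$, every smooth anti-canonical divisor satisfies (A) or (B).

By \cite{Ra}, $\Pic(\cM)$ is generated by an ample line bundle $\Theta$, with
$K_{\cM}=\Theta^{-2}$. We normalize $\cU$ so that $\det\cU_x=\Theta^\ell$ with
$0<\ell<n$; then $\ell d\equiv1\pmod n$. Since $\dim Z\ge5$, the Lefschetz
theorem shows that $Z$ is simply connected, that $\Pic(Z)=\ZZ\Theta$, and that
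$H^i(Z,\ZZ)=H^i(\cM,\ZZ)$ for $i\le4$. Restrictions of $\cU$ and $\cU_x$ will
keep the same names.

Stability means slope stability, except that moduli schemes are those of
Gieseker semistable sheaves. Chern characters are taken in rational
cohomology. We write $\End$ for the sheaf of endomorphisms and $\Ad$ for its
trace-free part. For a sheaf of rank $r$ put $\Delta=2rc_2-(r-1)c_1^2$, and
let $\beta=\Delta(\cU_x)$.

The next two lemmas are proved in Sections 3 and 4. The second is the main one.

\begin{lemma}\label{basic}
The following hold on $Z$ for every $x\in X$.
\begin{enumerate}
\item The bundle $\cU_x$ is stable.
\item $\Hom(\cU_x,\cU_{x'})=0$ for $x'\ne x$, and $H^0(Z,R(\cU_x))=0$ for
every nontrivial irreducible representation $R$ of $\PGL_n$.
\item The infinitesimal deformation map $T_xX\to H^1(Z,\End\cU_x)$ is
bijective.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{main}
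Let $F$ be a stable reflexive sheaf of rank $n$ on $Z$ with
$$\det F=\Theta^\ell,\qquad \Delta(F)=\beta-2n[Y],$$
where $Y$ is an effective cycle of codimension two, possibly zero. Then there
is a point $x\in X$ with $\Hom(\End(\End F),\Ad\cU_x)\ne0$.
\end{lemma}

Let $\cN_Z$ be the moduli scheme of all semistable sheaves on $Z$ with Chern
character $\ch(\cU_x)$.

\begin{theorem}\label{first}
Every semistable torsion-free sheaf on $Z$ with Chern character $\ch(\cU_x)$
is one of the bundles $\cU_x$. The morphism $X\to\cN_Z$, $x\mapsto\cU_x$, is
an isomorphism.
\end{theorem}

\begin{proof}
Let $F_0$ be such a sheaf. It is stable because $\ell$ is prime to $n$. So
Lemma \ref{main} applies to $F=F_0^{**}$, with $Y$ the codimension two cycle of
$F/F_0$. Let $x$ be the resulting point.

We use the holonomy group of \cite{BK}; see \cite{La} for the polystable case.
If $P$ is a polystable reflexive sheaf of degree zero, locally free at $z$,
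this is a reductive subgroup $\mathsf H\subset\mathrm{GL}(P_z)$. Evaluation at
$z$ identifies the sections of any reflexive tensor construction on $P$ with
the $\mathsf H$-invariant vectors in its fibre.

Take $P=\End F\oplus\End\cU_x$. The group preserves the two summands and their
multiplications, so
$$\mathsf H\subset\PGL(F_z)\times\PGL(\cU_{x,z}).$$
Let $\mathsf H_2$ be its image in the second factor. By Lemma \ref{basic}(2),
the affine variety $\PGL_n/\mathsf H_2$ has only constant functions. Hence
$\mathsf H_2=\PGL_n$. By Lemma \ref{main}, the irreducible $\mathsf H$-module
$\Ad\cU_{x,z}$ is a quotient of $\End(\End F_z)$. Therefore $\mathsf H$ injects
into the first factor, and it is the graph of an isomorphism between the two
factors.

An automorphism of $\PGL_n$ is inner up to inverse transposition. Thus
$\End F\cong\End\cU'$ as sheaves of algebras, where $\cU'$ is $\cU_x$ or
$\cU_x^*$. It follows that $F\cong\cU'\otimes\Theta^k$ for some $k$. If
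$\cU'=\cU_x^*$, comparing determinants gives $n\mid2\ell$. Then $n=2$, and
$\cU_x^*$ is a twist of $\cU_x$. So in all cases $F\cong\cU_x$. Since
$\ch(F/F_0)=0$, we have $F_0=F$.

By Lemma \ref{basic}, the morphism $X\to\cN_Z$ is now bijective on points and
on Zariski tangent spaces. It is therefore a surjective closed immersion. The
target is smooth, since its tangent spaces have dimension one. So the morphism
is an isomorphism.
\end{proof}

\begin{remark}\label{K3}
If $(n,g)=(2,2)$, a smooth anti-canonical divisor $D$ is a K3 surface with
$\Theta^2=8$. The Mukai vector of $\cU_x|_D$ is $(2,\Theta,2)$, which is
isotropic. By \cite{Mu} the moduli scheme has dimension two at every stable
point, so Theorem \ref{first} does not extend to this case.
\end{remark}

We pass to $X\times Z$. Let $\eta$ be the class of $x\times Z$. For a
torsion-free sheaf $\cG$ of rank $r$ write
$$c_1(\cG)=r(u\Theta+v\eta),\qquad
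\Delta(\cG)=\Delta_0+\psi(\cG)+2e(\cG)\,\eta\Theta,$$
with $\Delta_0\in H^4(Z)$ and $\psi(\cG)\in H^1(X)\otimes H^3(Z)$. The
definition of $\Delta$ shows that $e(\cG)$ is an integer.
Grothendieck-Riemann-Roch and $K_{\cM}=\Theta^{-2}$ give $e(\cU)=1$. The class
$\psi(\cU)$ defines an isomorphism $H^1(X,\QQ)^*\to H^3(Z,\QQ)$ (see \cite{NR}
and \cite{AB}).

Put $\mu_t=(1-t)u+tv$ for $0\le t\le1$. The slope for any polarization is a
positive multiple of some $\mu_t$. For subsheaves of $\cG$ of smaller rank, the
numbers $u,v$ are bounded above and have bounded denominators. So the maximum
of $\mu_t$ over these subsheaves is a maximum of finitely many linear functions
of $t$. Hence a sheaf which is $\mu_t$-semistable for one $t$ is either stable
for all $t\in[0,1]$, or strictly semistable for some $t$.

In the latter case $\cG$ is an extension of two $\mu_t$-semistable torsion-free
sheaves $\cG_1,\cG_2$ of equal slope and ranks $r_1,r_2$. We have
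$$\frac{\Delta(\cG)}r=\frac{\Delta(\cG_1)}{r_1}+\frac{\Delta(\cG_2)}{r_2}
-\frac{r_1r_2}r\big((u_1-u_2)\Theta+(v_1-v_2)\eta\big)^2$$
and $(u_1-u_2)(v_1-v_2)\le0$. Therefore
\begin{equation}\label{wall}
\frac{e(\cG)}r\ge\frac{e(\cG_1)}{r_1}+\frac{e(\cG_2)}{r_2},\qquad
\frac{\psi(\cG)}r=\frac{\psi(\cG_1)}{r_1}+\frac{\psi(\cG_2)}{r_2}.
\end{equation}

\begin{proposition}\label{psi}
Let $\cG$ be $\mu_t$-semistable for some $t\in[0,1]$. Then $e(\cG)\ge0$, and
$e(\cG)=0$ implies $\psi(\cG)=0$.
\end{proposition}

\begin{proof}
By \eqref{wall} and induction on the rank, we may assume that $\cG$ is
$\mu_1$-stable. Then $\cG_z=\cG|_{X\times z}$ is semistable for general $z$.
Let $C\subset Z$ be a general complete intersection curve. A torsion-free sheaf
on $X\times C$ which is semistable on the general $X\times z$ has $\Delta\ge0$,
by Bogomolov's theorem \cite[Section 7.3]{HL}. So $e(\cG)\ge0$.

Suppose that $e(\cG)=0$. Taking the double dual of a sheaf on $X\times C$ which
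is not locally free lowers $\Delta$. So does an elementary modification along a
destabilizing quotient of a fibre. Hence $\cG$ is locally free along
$X\times C$, and $\cG_z$ is semistable for all $z\in C$. We obtain a map from
$C$ to a moduli space of semistable bundles on $X$ with fixed determinant. The
degree on $C$ of the ample determinant bundle \cite{DN} is proportional to
$e(\cG)$, so this map is constant. Thus the general $\cG_z$ all have the same
Jordan-H\"older factors.

One of these factors, say $A$, embeds in the general $\cG_z$. So there is a
nonzero map $A\boxtimes\Theta^k\to\cG^{**}$ for some $k$, and we take $k$
maximal. By $\mu_1$-stability, $A$ has rank $r$. By maximality, the map vanishes
on $X\times z$ only for $z$ in a set of codimension at least two. For general
$C$ it is therefore an isomorphism along $X\times C$. Its determinant then has
no zeros, and $\cG^{**}\cong A\boxtimes\Theta^k$.

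Consequently $\Delta(\cG)$ is $2r$ times the codimension two cycle of
$\cG^{**}/\cG$. This cycle misses $X\times C$, so its components have the form
$X\times Y_0$. Hence $\psi(\cG)=0$.
\end{proof}

Fix any polarization of $X\times Z$. Let $\cN_{X\times Z}$ be the moduli scheme
of all semistable sheaves with Chern character $\ch(\cU)$, and let $p_X$ be the
projection to $X$.

\begin{theorem}\label{second}
The bundle $\cU$ on $X\times Z$ is stable, and $L\mapsto\cU\otimes p_X^*L$
defines an isomorphism $\Pic^0(X)\to\cN_{X\times Z}$.
\end{theorem}

\begin{proof}
The bundle $\cU$ is stable on the fibres of both projections. So it is
$\mu_t$-stable for $t=0,1$, and hence for all $t$.

Let $\cF$ be semistable with $\ch(\cF)=\ch(\cU)$, and put $\cG=\cF^{**}$. The
integer $e(\cF)-e(\cG)$ is $n$ times the degree of the divisor on $Z$ obtained
by pushing forward the codimension two cycle of $\cG/\cF$. Since $e(\cF)=1$ and
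$e(\cG)\ge0$, this divisor is zero. The components of the cycle then have the
form $X\times Y_0$. So $e(\cG)=1$ and $\psi(\cG)=\psi(\cU)\ne0$.

Each $\cG_x=\cG|_{x\times Z}$ is torsion-free. Suppose one of them has a
quotient $Q$ of rank $s>0$ and of smaller slope. The sheaf
$\cG'=\ker(\cG\to Q)$ satisfies
$$\Delta(\cG')=\Delta(\cG)-2\eta\,\big(s\,c_1(\cG_x)-n\,c_1(Q)\big).$$
Hence $e(\cG')\le0$ and $\psi(\cG')\ne0$. By Proposition \ref{psi}, $\cG'$ is
not $\mu_0$-semistable. Neither is $\cG$, since the two agree outside
$x\times Z$. So $\cG$ is strictly semistable for some $t$, and \eqref{wall}
applies. The $e(\cG_i)$ are nonnegative integers and $r_i<n$, so both
$e(\cG_i)$ vanish. Then $\psi(\cG)=0$, a contradiction.

Thus every $\cG_x$ is semistable. For general $x$, the sheaf $\cF_x$ is a
subsheaf of $\cG_x$ which agrees with it in codimension one. By Theorem
\ref{first} it is locally free, so $\cF_x=\cG_x$. By flatness, every $\cG_x$
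has Chern character $\ch(\cU_x)$. Theorem \ref{first} now gives a morphism
$\tau:X\to X$ and a line bundle $L$ with
$$\cG\cong(\tau\times1)^*\cU\otimes p_X^*L.$$
Comparing the classes $\psi$, we see that $\tau$ acts as the identity on
$H^1(X,\QQ)$. Hence $\tau$ is the identity. Comparing Chern characters gives
$\deg L=0$ and then $\cF=\cG$.

Finally, Lemma \ref{basic} gives $p_{X*}\End\cU=\cO_X$ and
$R^1p_{X*}\End\cU=T_X$. So $\cU\otimes p_X^*L$ determines $L$, and
$H^1(X\times Z,\End\cU)=H^1(X,\cO_X)$. The morphism is bijective on points and
on tangent spaces, and we conclude as in Theorem \ref{first}.
\end{proof}

\section{Proof of the main lemma}

Let $\fM$ be the stack of all bundles of rank $n$ and determinant $\xi$. It is
smooth and irreducible. The Harder-Narasimhan stratum with ranks $n_i$ and
degrees $d_i$ has codimension
\begin{equation}\label{codim}
\sum_{i<j}\big(n_in_j(g-1)+n_jd_i-n_id_j\big)
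\end{equation}
(see \cite{AB}). So the unstable locus has codimension at least $\kappa+1$. In
particular $\Theta$ extends uniquely to $\fM$.

Let $y=(y_1,\dots,y_m)$ be distinct points of $X$, with $m(n-1)>c$. A bundle $E$
with hyperplanes $h_i\subset E_{y_i}$ determines
$$E'=\ker\Big(E\longrightarrow\bigoplus E_{y_i}/h_i\Big).$$
The stack of all $(E,h_1,\dots,h_m)$ is a $(\PP^{n-1})^m$-bundle both over $\fM$
and over the stack of the bundles $E'$. Its fibre over $E'$ is
$$W=\prod\PP(E'_{y_i}),$$
a product of spaces of lines. Let $e_i$ be the hyperplane classes and
$H=\sum e_i$. The family $\cE$ of the bundles $E$ on $X\times W$ is an extension
of $\bigoplus\cO_{y_i}\boxtimes\cO(-e_i)$ by $E'$. Hence the K\"unneth component
of $\Delta(\cE)$ in $H^2(X)\otimes H^2(W)$ is $2nH$ times the class of a point.
As $e(\cU)=1$, the pullback of $\Theta$ is $\cO(nH)$.

Now take $(y,E')$ general. The stable locus $W^s\subset W$ has complement of
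codimension at least $\kappa+1$. On $X\times W^s$ we have $\cU=\cE(\ell H)$. In
particular, on $W^s$,
\begin{equation}\label{onW}
\cU_x=\cO(\ell H)^{\oplus n}\quad(x\ne y_1,\dots,y_m),\qquad
\cU_{y_i}/h_i=\cO(\ell H-e_i).
\end{equation}

Let $p:\cP_m\to X^m\times Z$ be the bundle of all $(y,E,h_1,\dots,h_m)$ with
$E\in Z$. The inverse image $V^s\subset W^s$ of $Z$ is a general fibre of the
rational map $q:(y,E,h)\mapsto(y,E')$ on $\cP_m$. The equations of $Z$ extend to
$W$ and define a nonempty subscheme $V$, all of whose components have
codimension at most $c\le\kappa-1$. So $V^s$ is dense in $V$, and $q$ is
dominant. By generic smoothness, $V^s$ is smooth of codimension $c$. Thus $V$ is
a complete intersection of ample divisors, and
\begin{equation}\label{codimV}
\operatorname{codim}_V(V\setminus V^s)\ge\kappa+1-c\ge2 .
\end{equation}
In particular $V$ is normal and irreducible. Since $V^s$ is a general fibre, a
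given reflexive sheaf on $Z$ has reflexive pullback to $V^s$. Likewise, the
inverse image of a given subvariety of $Z$ is empty or has the same codimension.

\begin{proof}[Proof of Lemma \ref{basic}]
A subsheaf of $\cU_x$ of rank $0<s<n$ and determinant $\Theta^k$ satisfies
$nk\le s\ell$, by \eqref{onW} and \eqref{codimV}. The inequality is strict
because $\ell$ is prime to $n$. This proves (1).

Let $\cR$ be $R(\cU_x)$ or $\cU_x^*\otimes\cU_{x'}$. These bundles are defined on
all of $\fM$. We claim that
\begin{equation}\label{van}
H^i(\cM,\cR\otimes\Theta^{-k})=0\qquad(k>0,\ i\le\kappa-1).
\end{equation}
In this range the cohomology can be computed on $\fM$, and hence on the stack of
all $(E,h_1,\dots,h_m)$. Take $m(n-1)>i$ and $y_j\ne x,x'$. On every fibre $W$
the bundle is a sum of copies of $\cO(-knH)$, which has cohomology only in degree
$m(n-1)$. This proves \eqref{van}. The Koszul complex now gives
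$$H^i(Z,\cR)=H^i(\cM,\cR)\qquad(i\le\kappa-1-c).$$

In particular a section of $\cR$ on $Z$ extends to $\cM$, and then to $\fM$. Given
$E$, choose a general map $E'=\bigoplus_{j=1}^nL_j\to E$, where the line bundles
$L_j$ have very negative and widely separated degrees. Its determinant has simple
zeros $y_i\ne x,x'$, so $E$ is a point of the corresponding $W$. On this $W$ the
section is a constant vector in $R(E'_x)$ or $\Hom(E'_x,E'_{x'})$, and it is fixed
by the automorphisms of $E'$. These include unipotent upper triangular matrices
with arbitrary values at $x$ and $x'$. So the vector lies in the highest weight
line. It is also fixed by the diagonal torus, which acts nontrivially on that
line. Hence it is zero, which proves (2).

By \cite[Theorem A]{LM}, the Fourier-Mukai functor $D^b(X)\to D^b(\cM)$ with
kernel $\cU$ is fully faithful for all $n,g\ge2$. So $H^i(\cM,\Ad\cU_x)=0$ for
$i\ne1$, and the deformation map $T_xX\to H^1(\cM,\Ad\cU_x)$ is bijective. It
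remains to see that $H^1(Z,\Ad\cU_x)=H^1(\cM,\Ad\cU_x)$. In case (A) this was
shown above. In case (B) it holds because $H^i(\cM,\Ad\cU_x\otimes K_{\cM})=0$
for $i=1,2$, by Serre duality.
\end{proof}

From now on $F$ is as in Lemma \ref{main}. That lemma is unaffected by tensoring
the bundles on $X$ with a fixed line bundle. It is also unaffected by dualizing
them, if $F$ is replaced by $F^*\otimes\Theta$. So in case (B) we assume that
$d=\ell=1$.

Let $G$ be the reflexive extension to $V$ of $F|_{V^s}(-\ell H)$. Its determinant
is trivial.

\begin{proposition}\label{trivial}
For all large $m$ and general $(y,E')$, the sheaf $G$ is trivial.
\end{proposition}

We need three lemmas. The first adapts the Grauert-M\"ulich argument
\cite[Section 3.1]{HL}. The symmetry among the points $y_i$ is what makes it yield
semistability.

\begin{lemma}\label{GM}
The sheaf $G$ is semistable with respect to $H$ if $m>2n^2$. In case (B) it is
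also semistable for $(n,m)=(2,3)$ and $(3,2)$.
\end{lemma}

\begin{proof}
Suppose not. The Harder-Narasimhan filtrations on the general fibres of $q$ come
from a unique filtration $\cF_1\subset\cF_2\subset\cdots$ of $p^*F$ by saturated
subsheaves on $\cP_m$. By uniqueness it is invariant under permutations of the $m$
indices. The group $\Pic(\cP_m)$ is the direct sum of $\Pic(X^m)$, $\ZZ\Theta$ and
the free group on the line bundles $\cU_{y_i}/h_i$. So these line bundles all have
the same coefficient in $\det\cF_j$. By \eqref{onW}, the $j$-th factor of $G$, of
rank $r_j$, has determinant $\cO(a_jH)$ with $a_j\in\ZZ$. Moreover $\sum a_j=0$ and
$a_1>0$.

Let $T_p$ be the relative tangent bundle. Differentiation along the fibres of $p$
gives a homomorphism
$$T_p\otimes\cF_1\longrightarrow p^*F/\cF_1 .$$
If it vanished, $\cF_1$ would descend to $X^m\times Z$ and would destabilize $F$.
So it is nonzero on the general $V^s$. There
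$$T_p=\bigoplus\Hom(h_i,\cU_{y_i}/h_i)=\bigoplus\Omega^1_{\PP(E'_{y_i})},$$
which is a quotient of a sum of copies of the bundles $\cO(-2e_i)$. For some $i$
we therefore get a nonzero map on $V^s$
\begin{equation}\label{sff}
\cF_1(-2e_i)\longrightarrow p^*F/\cF_1 .
\end{equation}
The class of $V$ is a multiple of $H^c$, so $\deg H=m\deg e_i$ on $V$. Comparing
slopes gives
$$m\,(a_1/r_1-a_2/r_2)\le2 .$$

This is impossible for $m>2n^2$. If there are two factors, the left side is at
least $mn/r_1r_2$, so it is also impossible for $(n,m)=(2,3)$ and $(3,2)$. There
remains the case $(n,m)=(3,2)$ with three factors. Then \eqref{sff} gives a nonzero
section of $\cO_V(2e_i-aH)$ with $a>0$. Here $V$ is a divisor in
$\PP^2\times\PP^2$, on which every line bundle has $H^1=0$. So the section lifts to
$\PP^2\times\PP^2$, which is absurd.
\end{proof}

\begin{lemma}\label{lift}
Let $G'$ be a reflexive sheaf with trivial determinant on a normal projective
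variety $V'$ of dimension at least two. Let $V_1,\dots,V_s$ be nonzero effective
Cartier divisors with ample sum. Suppose that each $G'|_{V_i}$ is trivial. Suppose
also that $H^1(V_i,\cO(-\sum b_jV_j))=0$ whenever the integers $b_j\ge0$ differ by
at most one. Then $G'$ is trivial.
\end{lemma}

\begin{proof}
Put $L_0=\cO$ and $L_{j+1}=L_j(-V_i)$, with $i$ running cyclically through
$1,\dots,s$. Each map $H^1(G'\otimes L_{j+1})\to H^1(G'\otimes L_j)$ is onto. These
groups vanish for large $j$, by the Enriques-Severi-Zariski lemma. So
$H^1(G'(-V_1))=0$, and a trivialization on $V_1$ lifts to a map
$\cO^{\oplus r}\to G'$. Its determinant is a nonzero constant.
\end{proof}

We shall use the following consequence of \cite[Theorem 2]{Si}.

\smallskip\noindent
(S) {\it On a simply connected smooth projective variety of dimension $k\ge2$ with
polarization $H$, a semistable reflexive sheaf with $c_1H^{k-1}=\ch_2H^{k-2}=0$ is
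trivial.}
\smallskip

\noindent Indeed, such a sheaf is an iterated extension of unitary flat bundles,
and $H^1(\cO)=0$.

\begin{lemma}\label{flat}
Suppose that $\dim V\ge2$, that $G$ is semistable, and that $V\setminus V^s$ has
codimension at least three. Then $G$ is trivial.
\end{lemma}

\begin{proof}
Cut $V$ by general members of $|kH|$, $k\gg0$, down to a surface $S$. It lies in
$V^s$, and it is smooth and simply connected. By Flenner's theorem
\cite[Section 7.1]{HL}, $G|_S$ is a semistable bundle. By \eqref{onW} we have
$\beta\cdot S=0$. So $c_2(G|_S)=-Y\cdot S\le0$. Bogomolov's inequality and (S) show
that $G|_S$ is trivial.

Now apply Lemma \ref{lift}, with $s=1$, to each successive section. The required
vanishing follows from the Koszul complex and Kodaira vanishing on $W$.
\end{proof}

In case (A), Proposition \ref{trivial} follows from \eqref{codimV} and Lemmas
\ref{GM} and \ref{flat}. Case (B) is proved in Section 4.

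\begin{proof}[Proof of Lemma \ref{main}]
Let $Z^\circ$ be the open set where $F$ is locally free. Its complement has
codimension at least three. Put $\cA=\End(\End F)$, and let
$$\mathrm{at}\in H^1(Z^\circ,\Omega^1_Z\otimes\cA)$$
be the Atiyah class of $\End F$. This class is nonzero. Otherwise $c_2(\End F)$
would vanish on a general complete intersection surface of high degree. On this
surface $F$ is stable, while $\End F$ would be trivial by (S).

{\it Step 1: a partial connection.} Take $m$ large and $y_1,\dots,y_{m+1}$ general.
Let $p:\cP\to Z$ be the fibre of $\cP_m$ over $(y_1,\dots,y_m)$. Trivialize the
tangent lines $T_{y_i}X$, and put
$$\fn_i=\Hom(\cU_{y_i}/h_i,h_i)\subset p^*\Ad\cU_{y_i},\qquad\fn=\bigoplus\fn_i .$$
The fibres of $\fn$ are the tangent spaces of the varieties $W$. The differential
$\fn\to p^*T_{\cM}$ is dual to the evaluation map
$$H^0(X,\Ad E\otimes K_X)\longrightarrow\bigoplus\Ad E_{y_i}
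\longrightarrow\bigoplus\fn_i^* .$$

Let $N$ be the normal bundle of $Z$. Let $\cP^\circ\subset p^{-1}(Z^\circ)$ be the
open set where $\fn\to p^*N$ is onto, and let $\cK$ be the kernel of this map. A
nonzero conormal vector $\omega\in H^0(X,\Ad E\otimes K_X)$ vanishes at no more than
$2g-2$ points, since $E$ is stable. At each other $y_i$, it annihilates $\fn_i$ only
if $\omega(y_i)$ preserves $h_i$, which is a proper closed condition on $h_i$. So
surjectivity fails in codimension at least $m-(2g-2)-(c-1)$. We may therefore assume
that $\cP\setminus\cP^\circ$ has codimension at least three.

On a general fibre of $q$, the bundle $\cK$ is the tangent bundle. By Proposition
\ref{trivial}, $\End F$ is trivial on this fibre, and its trivialization is unique up
to a constant matrix. By generic base change, the resulting connections form a
rational partial connection $\nabla$ on $p^*\End F$ along $\cK$. It is regular along
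the general fibre of $q$.

We claim that $\nabla$ has no poles on $\cP^\circ$. Make the same construction with
$m+1$ points, obtaining $\cP^+$, $V^+$ and $\nabla^+$. Fixing a general point in the
last factor cuts out of $V^+$ a general $V$. So $\nabla^+$ restricts, along the
pullback of $\cK$, to the pullback of $\nabla$. Hence the inverse image in $\cP^+$ of
a polar divisor of $\nabla$ misses the general $(V^+)^s$. Write the class of this
divisor as $a\Theta+\sum_{i\le m}b_i\,c_1(\cU_{y_i}/h_i)$. By \eqref{onW}, the class
$$\Big(na+\ell\sum b_i\Big)(e_1+\dots+e_{m+1})-\sum_{i\le m}b_ie_i$$
vanishes on $V^+$. The $e_i$ are independent there, by the hard Lefschetz theorem.
The coefficient of $e_{m+1}$ gives $na+\ell\sum b_i=0$. Then all $b_i$ vanish, and so
does $a$. A nonzero effective divisor cannot have class zero, so the claim follows.

{\it Step 2: lifting the Atiyah class.} On $\cP^\circ$ we have a commutative diagram
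with exact rows
$$\begin{array}{ccccccccc}
0&\to&p^*N^*&\to&p^*\Omega^1_{\cM}&\to&p^*\Omega^1_Z&\to&0\\
&&\Vert&&\downarrow&&\downarrow\\
0&\to&p^*N^*&\to&\fn^*&\to&\cK^*&\to&0 .
\end{array}$$
By Step 1, the image of $\mathrm{at}$ in $H^1(\cP^\circ,\cK^*\otimes p^*\cA)$ is zero.
The pullback
$$H^i(Z^\circ,N^*\otimes\cA)\longrightarrow H^i(\cP^\circ,p^*(N^*\otimes\cA))$$
is injective for $i=2$ and bijective for $i=1$. The first fact shows that
$\mathrm{at}$ lifts to a class $\tilde a\in H^1(Z^\circ,\Omega^1_{\cM}\otimes\cA)$. The
second allows us to choose $\tilde a$ with zero image in
$$H^1(\cP^\circ,\fn^*\otimes p^*\cA)=\bigoplus_iH^1(Z^\circ,\Ad\cU_{y_i}\otimes\cA).$$
Here we used $Rp_*\fn_i^*=\Ad\cU_{y_i}$.

The bundle $\Omega^1_{\cM}$ is the derived direct image of $\Ad\cU\otimes K_X$. So
$\tilde a$ is a nonzero class in $H^1(X\times Z^\circ,\Ad\cU\otimes K_X\otimes\cA)$
which vanishes on every $y_i\times Z^\circ$. Put $L=K_X(-\sum y_i)$. Since $\cA$ is
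self-dual and $Z\setminus Z^\circ$ has codimension at least three, we obtain
\begin{equation}\label{ext}
\Ext^1_{X\times Z}(\cA,\Ad\cU\otimes L)
=H^1(X\times Z^\circ,\Ad\cU\otimes L\otimes\cA)\ne0 .
\end{equation}

{\it Step 3: the point $x$.} Consider the perfect complex
$C^\bullet=Rp_{X*}R\mathcal Hom(\cA,\Ad\cU)$ on $X$. It does not depend on $m$, and its
derived fibre at $x$ is $R\Hom(\cA,\Ad\cU_x)$. Suppose that $\Hom(\cA,\Ad\cU_x)=0$ for
all $x$. Then $\mathcal H^i(C^\bullet)=0$ for $i\le0$, and $\mathcal H^1(C^\bullet)$ is
locally free. The group in \eqref{ext} is then $H^0(X,\mathcal H^1(C^\bullet)\otimes L)$.
This is zero for large $m$, a contradiction.
\end{proof}

\section{The two cases of low rank and genus}

It remains to prove Proposition \ref{trivial} when $Z=D$ is anti-canonical,
$(n,g)$ is $(2,3)$ or $(3,2)$, and $d=\ell=1$. Now $V\in|2nH|$.

We first give a substitute for (S) on singular surfaces. The idea of destabilizing
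the direct image of a sheaf on a divisor is taken from Feyzbakhsh \cite{Fe}.

\begin{lemma}\label{BMT}
Let $T=(\PP^1)^3$ and $H=e_1+e_2+e_3$, and let $S\in|2nH|$ be normal. Let $G_0$ be a
semistable reflexive sheaf of rank $\rho$ on $S$, with trivial determinant and
$\chi(G_0)\ge\rho\,\chi(\cO_S)$. Then $G_0$ is trivial.
\end{lemma}

\begin{proof}
On $T$ put $v_j=H^{3-j}\ch_j/6$ and $\mu=v_1/v_0$. Recall from \cite{BMT} the abelian
category obtained by tilting coherent sheaves at $\mu=0$. For rational $\alpha>0$ it
has Harder-Narasimhan filtrations for the slope
$$\nu_\alpha=(v_2-\alpha^2v_0/2)/v_1 .$$
On $(\PP^1)^3$, a $\nu_\alpha$-semistable object with $\nu_\alpha=0$ satisfies
\begin{equation}\label{bmt}
v_3\le\alpha^2v_1/6
\end{equation}
(see \cite{BMSZ}, Theorem 1.2 and the paragraph following it).

For any torsion-free sheaf $G_0$ of rank $\rho$ on $S$, regard $P=G_0(nH)$ as a sheaf
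on $T$. Then
$$v(P)=\big(0,\ 2n\rho,\ \tfrac16\deg G_0,\ \tfrac13\rho n^3+\epsilon(G_0)\big),$$
which defines an additive invariant $\epsilon$ with $\epsilon(\cO_S)=0$. If the
determinant is trivial, then $6\epsilon(G_0)=\chi(G_0)-\rho\chi(\cO_S)$. We prove by
induction on $\rho$ that every semistable torsion-free $G_0$ of degree zero with
$\epsilon(G_0)\ge0$ is trivial.

Suppose first that $G_0$ is an extension of two semistable torsion-free sheaves of
degree zero and smaller rank. One of them has $\epsilon\ge0$, so it is trivial. The
other then has $\epsilon\ge0$ as well. As $H^1(\cO_S)=0$, the sheaf $G_0$ is trivial.
So we may assume that $G_0$ is stable.

Take $\alpha<n$ close to $n$. By \eqref{bmt}, $P$ is not $\nu_\alpha$-semistable. Let
$B\subset P$ be the part of its Harder-Narasimhan filtration with positive slopes.
Then $B$ is a sheaf, and the kernel $K$ of the sheaf map $B\to P$ is torsion-free. So
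the torsion subsheaf $B_0$ of $B$ embeds in $P$, and $v_2(B_0)\le0$. Hence $B'=B/B_0$
has rank $r>0$. Since $B'/K\subset P/B_0$, we have $B'(-S)\subset K\subset B'$.

The last $\mu$-Harder-Narasimhan factor of $B'$ is a quotient of $B$ in the tilted
category, so it has $\nu_\alpha>0$. The first factor of $K$, shifted by one, is a
subobject of $P/B$, so it has $\nu_\alpha\le0$. Applying Bogomolov's inequality
$v_1^2\ge2v_0v_2$ to these factors gives
$$\mu_{\min}(B')>\alpha,\qquad\mu_{\max}(B')-2n\le\mu_{\max}(K)\le-\alpha .$$
In particular $2\alpha r<v_1(B'/K)\le2n\rho$. So for $\alpha$ close enough to $n$ we
have $r\le\rho$, and $B'$ is semistable of slope $n$. Moreover
$$\alpha^2r/2<v_2(B_0)+v_2(B'),\qquad v_2(B_0)\le0,\qquad v_2(B')\le n^2r/2 .$$
As $v_2$ takes discrete values, the last two inequalities are equalities for $\alpha$
close enough to $n$.

Since $v_1(P/B_0)>0$, stability of $G_0$ now forces $B_0=0$. By Bogomolov's inequality
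and (S), $B(-nH)$ is trivial outside a finite set. So $G_0^{**}$ has a nonzero section.
By stability $G_0^{**}=\cO_S$, and $\epsilon(G_0)\ge0$ gives $G_0=\cO_S$.
\end{proof}

By \eqref{codim}, exactly one unstable stratum $\mathfrak A\subset\fM$ has codimension
three, and the others have larger codimension. It consists of the extensions
$$0\to E_1\to E\to L\to0,$$
where $E_1$ is stable of rank $n-1$ and degree one, and $\deg L=0$. Its normal space is
$\Ext^1(E_1,L)$. The nonsplit extensions $0\to L\to\tilde E\to E_1\to0$ in this space
are stable. They form a $\PP^2$-bundle $\pi:\Pi\to J$ over the moduli space $J$ of the
bundles $E_1$. We have $\dim\Pi=\dim\cM-1$. Let $f:\Pi\to\cM$ be the classifying map.
Computing $\Delta$ of the universal extension shows that $f^*\Theta=\cO(1)$ on each
plane.

For general $E_1$ we have $H^0(L^{-1}\otimes E_1)=0$. Then $L$ is rigid as a subbundle
of $\tilde E$, so $f$ is quasi-finite along the general plane. Thus $f(\Pi)$ is a
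uniruled divisor, and it differs from $D$. It follows that the general plane meets $D$
in a conic $C$, possibly singular or nonreduced. By counting dimensions, $F$ is locally
free along $C$, and $C\cap f^{-1}(Y)$ is finite.

\begin{lemma}\label{conic}
If $(n,g)=(2,3)$, then $H^0(C,f^*F(-1))\ne0$ for the general conic $C$.
\end{lemma}

\begin{proof}
Here $J\cong\Pic^0(X)$ has dimension three. We first note that $f$ is finite. Two
distinct degree zero subbundles $L,L'$ of a bundle in $\cM$ satisfy
$\xi\otimes L^{-1}\otimes L'^{-1}\in X\subset\Pic^1(X)$. By stability they are not
isomorphic. A curve of such subbundles would be a translate of $-X$, and would force
$\dim(X+X)=1$, which is false.

Let $\zeta$ be the class of $\cO_\Pi(1)$, defined using a Poincar\'e line bundle
normalized at $x$. Let $\vartheta$ be four times the theta class of $J$.
Grothendieck-Riemann-Roch gives the Chern character $3+\vartheta$ for the bundle of
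the groups $\Ext^1(E_1,L)$. Together with the universal extension, this yields
\begin{equation}\label{Pi}
f^*\Theta=\zeta+\vartheta,\quad f^*\beta=-\zeta^2,\quad
\pi_*\zeta^{2+j}=\frac{(-\vartheta)^j}{j!},\quad K_{\Pi/J}=-3\zeta-\vartheta .
\end{equation}
Up to a line bundle from $J$, the bundle $f^*\cU_x$ is an extension of $\cO$ by
$\cO(\zeta)$. Since $f_*[\Pi]$ is a positive multiple of $\Theta$, \eqref{Pi} gives
\begin{equation}\label{721}
\Theta^6:\Theta^4\beta:\Theta^2\beta^2=7:2:1 .
\end{equation}

The space $H^4(\cM,\QQ)$ is spanned by $\Theta^2$ and $\beta$ \cite{AB}. Write
$[Y]=a\Theta^2+b\beta$. We claim that $a\ge0$. Bogomolov's inequality for $F$ gives
$7a+2b\le\frac12$. The bundle $\cU_x$ is nef \cite[Section 4]{LM}, so its Segre class
$\frac12\Theta(\Theta^2-\beta)$ is nonnegative on $Y$. This gives $5a+b\ge0$. The class
$[Y]$ comes from $H^4(\cM,\ZZ)$. Evaluating it on a plane gives $a-b\in\ZZ$. Evaluating
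it on $W=W^s=\PP^1\times\PP^1$, for $m=2$, gives $8a\in\ZZ$. If $a<0$, the two
inequalities force $a=-\frac18$ and $\frac58\le b\le\frac{11}{16}$. This contradicts
$a-b\in\ZZ$, and the claim follows.

Next, $f^{-1}(D)$ does not contain $\pi^{-1}(J_0)$ for any divisor $J_0\subset J$.
Otherwise $f_*[\pi^{-1}(J_0)]$ would be a divisor on $D$, hence a positive multiple of
$\Theta^2$ on $\cM$. But \eqref{Pi} gives $\Theta^4:\beta^2=5:1$ on $\pi^{-1}(J_0)$,
contrary to \eqref{721}.

Let $\Gamma\subset J$ be a general complete intersection curve, and put
$\cC=f^{-1}(D)\cap\pi^{-1}(\Gamma)$. By the above, $\cC\to\Gamma$ is a flat family of
conics. The reflexive sheaf $F$ is locally free outside a set of dimension at most two.
It has projective dimension at most one outside a set of dimension at most one. Since
$f$ is finite, $\cC$ meets the first set in finitely many points and misses the second.
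So local two-term resolutions of $F$ stay exact on $\cC$ and on each conic. Thus
$F'=f^*F(-\zeta)|_{\cC}$ is flat over $\Gamma$ and equals the derived pullback.

On each conic $\chi(F')=0$. If the lemma were false, then $\pi_*F'=0$ and $R^1\pi_*F'$
would be torsion. Hence $\chi(\cC,F')\le0$. On the other hand,
$\ch_2(F)=\ch_2(\cU_x)+[Y]$ and $K_{\cC/\Gamma}=\vartheta-\zeta$. Twisting by a line
bundle from $\Gamma$ does not change $\chi(\cC,F')$. So Riemann-Roch, relative duality
and \eqref{Pi} give
$$\chi(\cC,F')=\chi(\cO_{\cC})+\chi(\cO_{\cC}(-\zeta))+Y\cdot\cC
=(1+4a)\,\vartheta\cdot\Gamma>0 .$$
This contradiction proves the lemma.
\end{proof}

By a {\it slice of type} $(a_1,\dots,a_m)$ we mean the intersection of the general $V$
with a product $\prod\PP^{a_i}$ of general linear subspaces, where $\sum a_i\ge2$.
Slices are normal and irreducible, and $G$ restricts to a reflexive sheaf on them. An
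entry $a_i=0$ can be omitted, since fixing a general point of the $i$-th factor amounts
to replacing $E'$ by another general bundle.

\begin{proof}[Proof of Proposition \ref{trivial} in case (B)]
Let $S\subset T=(\PP^1)^3$ be a slice of type $(1,1,1)$. The total space of the family
of all such $T$ is smooth over $\fM$. So the general $T$ contains only finitely many
unstable points $w_1,\dots,w_k$. They map to general points of $\mathfrak A$, and $T$ is
transverse to $\mathfrak A$ there.

{\it Step 1: preparations for $n=3$.} Take $m=2$. A point of $W$ in $\mathfrak A$ would
give a nonzero map from $E'$ to a line bundle of degree zero. But $E'^*$ is a general
bundle of degree one, and it has no line subbundle of degree zero because
$\dim\Pi<\dim\cM$. So the unstable locus of $W=\PP^2\times\PP^2$ is finite. By Lemmas
\ref{GM} and \ref{flat}, $G$ is trivial on slices of type $(2,2)$. It is therefore
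trivial on those of types $(2,1)$ and $(1,1)$. In particular $G|_S$ is trivial on the
general fibres of all three projections to $\PP^1$. Hence $G|_S$ is semistable.

We show that $G|_S$ is locally free at each $w_i$. Let $V'\supset S$ be the slice of type
$(2,1,1)$, with its projection $\rho:V'\to\PP^1\times\PP^1$. We have $\rho_*\cO=\cO$, and
the same holds over each line of the two rulings. Over the general such line $G$ is
trivial. So $G'=(\rho_*G)^{**}$ is a bundle of rank three with trivial determinant.
Outside finitely many fibres there is a natural map $\rho^*G'\to G$. Its determinant is a
nonzero function pulled back from the complement of a finite set in $\PP^1\times\PP^1$,
hence a constant. By reflexivity, $G\cong\rho^*G'$ near every one-dimensional fibre of
$\rho$.

It suffices, then, to see that the plane $\PP^2\times\rho(w_i)$ is not contained in $V'$.
This plane is the variety $W$, for $m=1$, through a general pair $(E,h_1)$ with
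$E\in\mathfrak A$. These pairs form an irreducible family, so one example is enough.
Take a general $E_0\in\cM\setminus D$. By \cite{MS}, it has a subbundle $E_2$ of rank two
with $2\deg E_0-3\deg E_2\le2g$. Hence $\deg E_2=0$. Let $E'\subset E_0$ be defined by the
hyperplane $(E_2)_{y_1}$. The plane $\PP(E'_{y_1})$ passes through $E_0$. Its points on
$\PP((E_2)_{y_1})$ are bundles with a subbundle of rank two and degree one. That
subbundle is stable, because $E_0$ has no line subbundle of degree zero. So these points
lie in $\mathfrak A$, and we have the required example.

{\it Step 2: $G$ is trivial on $S$, for $n=2$ and $n=3$.} Let $\sigma:\tilde T\to T$ be
the blow-up of the points $w_i$, with exceptional divisor $\Xi=\sum\Xi_i$. As in
\cite{Be}, let $\tilde\cE$ be the elementary modification of $\sigma^*\cE$ along the
quotients $L\boxtimes\cO_{\Xi_i}$. At a point of $\Xi_i$ it is the extension
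$0\to L\to\tilde E\to E_1\to0$ given by the corresponding normal vector to $\mathfrak A$.
So $\tilde\cE$ defines a morphism $\phi:\tilde T\to\cM$, which identifies each $\Xi_i$
with a general plane of $\Pi$. For $x\ne y_1,y_2,y_3$ we have
\begin{equation}\label{blow}
\phi^*\Theta=\cO(nH-\Xi),\qquad
0\to\phi^*\cU_x(-H)\to\cO^{\oplus n}\to\cO_\Xi\to0 .
\end{equation}

The surface $\tilde S=\phi^{-1}(D)\in|2nH-2\Xi|$ is the strict transform of $S$. It meets
$\Xi_i$ in a conic $C_i$. Since $R\sigma_*\cO(2\Xi)=\cO_T$, we have
$\chi(\cO_{\tilde S})=\chi(\cO_S)$. On $\tilde S$ the sheaf $\tilde F=\phi^*F(-H)$ is
locally free, and the inverse image of $Y$ is finite. So Riemann-Roch and \eqref{blow}
give
$$\chi(\tilde F)=n\chi(\cO_S)-k+Y\cdot\tilde S\ge n\chi(\cO_S)-k .$$
Now $G|_S=(\sigma_*\tilde F)^{**}$. Hence $\chi(G|_S)=\chi(\tilde F)+\sum\lambda_i$, where
$\lambda_i$ is the sum of the lengths at $w_i$ of $R^1\sigma_*\tilde F$ and
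$(G|_S)/\sigma_*\tilde F$. We claim that $\lambda_i\ge1$.

Suppose that $\lambda_i=0$, and work near $w_i$. If $n=2$, we have
$\sigma_*\tilde F=\sigma_*\tilde F(\Xi)$ and $R^1\sigma_*\tilde F=0$. So
$H^0(C_i,\tilde F(\Xi))=0$, contrary to Lemma \ref{conic}. If $n=3$, then
$\sigma_*\tilde F$ is free of rank three by Step 1. The sheaf $\tilde F(-\Xi)$ is a
quotient of $\tilde F^{\oplus3}$, and the fibres of $\tilde S\to S$ have dimension at most
one. So $R^1\sigma_*\tilde F(-\Xi)=0$, and the fibre of $\sigma_*\tilde F$ at $w_i$ maps
onto $H^0(C_i,\tilde F)$. This is impossible, since $\chi(C_i,\tilde F)=5$.

Thus $\chi(G|_S)\ge n\chi(\cO_S)$. The sheaf $G|_S$ is semistable, by Lemma \ref{GM} for
$n=2$ and by Step 1 for $n=3$. Lemma \ref{BMT} shows that it is trivial.

{\it Step 3: induction.} We now know that $G$ is trivial on all slices with $\sum a_i=3$.
Consider a slice with $\sum a_i\ge4$ and all $a_i>0$. By induction, $G$ is trivial on a
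general member $V_i$ of each system $|e_i|$ on it. This $V_i$ is a divisor of class $2nH$
in a product $W_i$ of projective spaces, with $\dim W_i\ge3$. Let
$\Lambda=\cO(-\sum b_je_j)$, where the $b_j\ge0$ differ by at most one. The K\"unneth
formula gives
$$H^1(W_i,\Lambda)=0,\qquad H^2(W_i,\Lambda(-2nH))=0 .$$
So $H^1(V_i,\Lambda)=0$, and Lemma \ref{lift} shows that $G$ is trivial on the slice. In
particular $G$ is trivial on $V$ for all $m\ge3$.
\end{proof}

\end{document}
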